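\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C^*}
\newcommand{\cD}{\bar{\mathcal D}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\bar{\mathcal Q}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ex}{ex}

\title{A short proof of the gate theorem for Kawasaki dynamics\\
with strongly anisotropic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
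We consider the two-dimensional Ising lattice gas under Kawasaki dynamics in a
finite box with open boundary, with horizontal and vertical binding energies
$-U_1$ and $-U_2$, where $U_1>2U_2$. Baldassarri and Nardi proved that the
protocritical droplets with one extra free particle form a gate for the
transition from the empty to the full box. We give a short, self-contained
proof of this theorem, which also yields the energy barrier and the shape of
the droplets. It rests on one observable: the number of particles by which the
columns exceed the largest subcritical height. The same argument shows that
their formula for the union of all minimal gates is incorrect. We exhibit
essential saddles that it omits, and we prove essentiality for explicit
subfamilies of each of the four families that it lists.

\medskip
\noindent{\it AMS} 2020 {\it subject classifications.} 60J10; 60K35; 82C20; 82C26.

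\noindent{\it Key words and phrases.} Lattice gas, Kawasaki dynamics,
metastability, critical droplet, gate.
\end{abstract}

\section{Introduction}

A supersaturated gas at low temperature survives for a long time and then
condenses suddenly, once a large enough droplet has formed. For a Metropolis
dynamics this transition follows, with probability tending to one, a path whose
maximal energy is as low as possible. A {\it gate} is a set of configurations
at that maximal energy which all such paths must meet. Gates therefore describe
the critical droplets.

We study the lattice gas with Kawasaki dynamics in a finite box with open
boundary, in the {\it strongly anisotropic} regime $U_1>2U_2$. Baldassarri and
Nardi \cite{BN22} state two main theorems about its gates. The first
\cite[Theorem 4.8]{BN22} says that the set $\cC$ of protocritical droplets with
one free particle is a gate. Its proof starts from the larger gate of
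\cite[Theorem 2.4]{BN21}, which comes from a long classification of the moves
leaving a set defined through projections, vacancies and free particles. It
then traces optimal paths backwards from that gate. We know of no other proof.

Our main goal is to prove this theorem directly from the Hamiltonian
(Theorem \ref{th:gate}); no earlier result is used. Let $l$ be the critical
height, and define the {\it excess} of a configuration by adding up, over all
columns, the number of particles beyond $l-1$. Just before the excess passes
from $1$ to $2$, there are at least $l+1$ horizontal runs of particles. There
are also many vertical runs, because the columns are still short. The energy is
linear in the numbers of runs, so these two remarks give the barrier and the
shape at which it is crossed (Proposition \ref{pr:entrance}). This replaces the
classification in \cite{BN21}. It then remains to follow a droplet inside one
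fixed rectangle (Proposition \ref{pr:rigid}).

The second theorem \cite[Theorem 4.10]{BN22} is a formula for the union $\cG$ of
all minimal gates. We cannot reprove it, because it is false:
Theorem \ref{th:min}(a) gives explicit elements of $\cG$ that it omits. The rest
of Theorem \ref{th:min} recovers, with stated restrictions, the four kinds of
essential saddles found in \cite{BN22}. We do not determine $\cG$ completely,
and we do not discuss the sharp asymptotics of \cite{BN22}.

\medskip
{\bf State of the art.} The pathwise and the potential-theoretic approaches to
metastability are presented in \cite{OV} and \cite{BH}. The general theory of
gates is in \cite{MNOS}, as is the method of bounding the energy on the boundary
of a well-chosen set. The isotropic model was analyzed in \cite{HOS,BHN} and the
weakly anisotropic one in \cite{NOS,BNw}. We borrow several ideas from these
works. Isoperimetry at fixed particle number (Lemma \ref{le:iso}) is used in
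\cite{HOS,BHN}. The motion that turns a column into a row, and its use in a
reference path (Lemma \ref{le:paths}), come from \cite{NOS,BN21}. The
description of protocritical droplets by four bars, and the idea that a vacancy
entering their core can only travel along one side and return, are due to
\cite{BHN} and, for this model, to \cite[Proposition 5.1]{BN22}. The use of the
excess appears to be new.

Sections \ref{s:model} and \ref{s:indep} contain the model and the general
definitions. The results are stated in Section \ref{s:results}, the tools are
developed in Section \ref{s:tools}, and the theorems are proved in
Section \ref{s:proofs}.

\section{Definition of the model}\label{s:model}

\subsection{The model with open boundary conditions}

Let $\Lambda=\{0,\dots,L\}^2$ and $\Lambda_0=\{1,\dots,L-1\}^2$, and call
$\Lambda\setminus\Lambda_0$ the {\it ring}. A configuration is a set
$\eta\subseteq\Lambda$ of particles. A {\it bond} of $\eta$ is a pair of
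nearest-neighbor particles, both in $\Lambda_0$. The energy is
\[
H(\eta)=-U_1\,\#\{\text{horizontal bonds}\}-U_2\,\#\{\text{vertical bonds}\}
+\Delta|\eta|.
\]
We write $\square=\emptyset$, $\blacksquare=\Lambda_0$ and $\e=U_1+U_2-\Delta$.
Throughout,
\begin{equation}\label{eq:regime}
U_1>2U_2,\qquad 0<\e<U_2/4,\qquad U_2/\e\notin\mathbb N,
\end{equation}
and $L$ is large enough in terms of $U_1,U_2,\Delta$. This covers the regime
$\e\ll U_2$ of \cite{BN22}. The last condition is part of the definition of the
critical length in \cite{BN21}, on which \cite{BN22} relies, and the gate
theorem fails without it (Remark \ref{re:integer}).

\subsection{Local Kawasaki dynamics}

A {\it move} is a {\it jump} of a particle to an empty neighboring site of
$\Lambda$, or the creation or annihilation of a particle in the ring. Every move
can be reversed, and a creation raises the energy by $\Delta>U_1$. Kawasaki
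dynamics is the Metropolis chain for $H$ with these moves. Only the moves and
the energy matter below.

\section{Model-independent definitions and notations}\label{s:indep}

{\bf 1. Paths.} A {\it path} is a finite sequence of configurations, each
obtained from the previous one by a move. Its {\it height} is its maximal
energy. We denote by $\Phi(\square,\blacksquare)$ the least height of a path from
$\square$ to $\blacksquare$, and call the paths attaining it {\it optimal}.

\medskip\noindent
{\bf 2. Saddles and gates.} A {\it saddle} is a configuration of energy
$\Phi(\square,\blacksquare)$ on an optimal path; $\cS$ is the set of saddles. A
{\it gate} is a subset of $\cS$ that meets every optimal path. We denote by $\cG$
the union of the gates that are minimal for inclusion, and call its elements
{\it essential}.

\section{Main results}\label{s:results}

\subsection{Geometric definitions}

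{\bf 1. Runs.} A particle without bonds is {\it free}. A {\it horizontal run}
is a maximal set of particles connected by horizontal bonds, possibly a single
particle. {\it Vertical runs} are defined likewise. Let $a(\eta)$ and $b(\eta)$
be the numbers of horizontal and vertical runs. There are $|\eta|-a$ horizontal
and $|\eta|-b$ vertical bonds, and a particle is determined by its two runs.
Hence
\begin{equation}\label{eq:runs}
H(\eta)=U_1a(\eta)+U_2b(\eta)-\e|\eta|,\qquad |\eta|\le a(\eta)\,b(\eta).
\end{equation}
This is the usual perimeter formula. A full rectangle of width $w$ and height
$h$ has energy $E(w,h)=U_1h+U_2w-\e wh$.

\medskip\noindent
{\bf 2. Polyominoes.} A {\it polyomino} is a nonempty subset of $\Lambda_0$
connected by bonds. It is {\it row-convex} if its rows are intervals,
{\it column-convex} if its columns are intervals, and {\it convex} if both hold.
Its {\it size} is that of its circumscribed rectangle $R$. We use coordinates
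in which $R=[1,w]\times[1,h]$, and write $[s_i,t_i]$ for row $i$ when it is an
interval. The {\it core} of $R$ is $[2,w-1]\times[2,h-1]$. A convex polyomino is
{\it framed} if it contains the core of its rectangle.

\medskip\noindent
{\bf 3. Motions along the border.} The {\it bars} of a convex polyomino are its
two outer rows and its two outer columns. A {\it translation} shifts a bar by
one unit along itself, one particle at a time, starting from the front. We
require the adjacent row or column to cover both the old and the new position
of the bar. The result is then convex and has the same energy. The intermediate
configurations have a one-site {\it gap} in the bar, which costs $U_1$ for a row
and $U_2$ for a column.

To {\it roll} the full rectangle $[1,w]\times[1,h]$, where $w\ge h+2$, attach a
particle at $(w-1,h+1)$ and repeat the following $h$ times: translate column $w$
up so that it reaches row $h+1$, then translate the top row to the left. In the
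very last translation we allow $(w,h)$ to be empty. Its last intermediate
configuration has a free particle at $(w,h+1)$, and its result is convex of size
$(w-1)\times(h+1)$. The highest configurations of the roll are those with a gap
in the top row. They have $(a,b)=(h+2,w)$, hence energy
\begin{equation}\label{eq:roll}
E(w,h)+2U_1-\e .
\end{equation}
Mirror images of this motion are also called rolls.

\subsection{Gates for strongly anisotropic interactions}

Let $l\ge5$ be the integer with $(l-1)\e<U_2<l\e$, and put
\[
N=(2l-1)(l-1)+1=l(2l-3)+2,\qquad \Gamma=U_1(l+1)+U_2(2l-1)-\e N .
\]
In \cite{BN22}, $l$ and $\Gamma$ are called $l_2^*$ and $\Gamma^*_{sa}$. The next
definition is taken from there, with the index $sa$ dropped.

\begin{definition}
$\cQ$ is the set of polyominoes made of a full $(2l-3)\times l$ rectangle and
one particle attached to a vertical side. They have $N-1$ particles and energy
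$\Gamma-\Delta$. The set $\cD$ of {\it protocritical droplets} consists of the
configurations of energy $\Gamma-\Delta$ that are joined to $\cQ$ by a path with
constant particle number and height at most $\Gamma-\Delta+U_1$. Finally, $\cC$
consists of the configurations obtained by adding a free particle to an element
of $\cD$.
\end{definition}

\begin{theorem}[Gate]\label{th:gate}
We have $\Phi(\square,\blacksquare)=\Gamma$, and $\cC$ is a gate.
\end{theorem}

The proof is in Section \ref{s:gate}. We turn to the formula of
\cite[Theorem 4.10]{BN22}, which asserts that $\cG$ equals
\begin{equation}\label{eq:claimed}
\cC\cup\bigcup_{\alpha,\alpha'}\bigcup_{k=2}^{l}\cA_k^{\alpha,\alpha'}
\cup\bigcup_{\alpha'}\cA_0^{\alpha'}\cup\bigcup_{\alpha}\cA_1^{\alpha}.
\end{equation}
We need only the following parts of the definitions of these sets.
\begin{itemize}
\item In $\cA_k^{\alpha,\alpha'}$ the size is $(2l-1)\times l$, and an outer row
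is broken in two and contains a corner of the rectangle. These sets are
enumerated in \cite{BN22} as the saddles of a roll.
\item In $\cA_0^{\alpha'}$ the size is $(2l-1)\times l$, and an outer column holds
a single particle.
\item In $\cA_1^{\alpha}$ the size is $(2l-2)\times(l+1)$, and an outer row holds
a single particle.
\end{itemize}
For $2\le p\le 2l-3$ define, anywhere in $\Lambda_0$,
\[
\xi_p=\Big(\big([1,2l-1]\times[1,l-1]\big)\setminus\{(2l-1,1)\}\Big)
\cup\{(p,l),(p+2,l)\}.
\]
For example, if $l=5$ then
\[
\xi_4=\begin{smallmatrix}
\cdot&\cdot&\cdot&\bullet&\cdot&\bullet&\cdot&\cdot&\cdot\\
\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet\\
\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet\\
\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet\\
\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\cdot
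\end{smallmatrix}
\]
For $p\le 2l-4$, the configuration $\xi_p$ has size $(2l-1)\times l$, no free
particle and no column with a single particle, and its only broken row contains
no corner. So it does not belong to \eqref{eq:claimed}.

\begin{theorem}[Minimal gates]\label{th:min}
The following configurations belong to $\cG$. In {\rm(c)} and {\rm(d)}, $\zeta$
is any element of $\cD$ whose rectangle $R$ is not adjacent to the ring.
\begin{itemize}
\item[\rm(a)] $\xi_p$ for $4\le p\le 2l-4$. In particular, $\cG$ is not equal to
\eqref{eq:claimed}.
\item[\rm(b)] The configurations of energy $\Gamma$ in a roll of a
$(2l-1)\times(l-1)$ rectangle.
\item[\rm(c)] $\zeta\cup\{z\}$, whenever $z$ is free and is not a corner of
$\Lambda$.
\item[\rm(d)] $\zeta_i\cup\{z\}$ for $0<i<k$, whenever
$\zeta=\zeta_0,\dots,\zeta_k$ is a translation of a bar, $z\notin R$ lies along a
side of $R$ perpendicular to the bar, and $z$ is adjacent to a particle of
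$\zeta$ outside the bar.
\end{itemize}
\end{theorem}

The configurations in (d) lie in $\cA_0^{\alpha'}$ or $\cA_1^\alpha$, according to
the direction of the bar. The proof is in Section \ref{s:min}.

\section{Model-dependent definitions and tools}\label{s:tools}

A configuration or a path is {\it admissible} if its energy or height is at most
$\Gamma$. A path is {\it below $\Gamma$} if its height is less than $\Gamma$. By
\eqref{eq:runs},
\begin{equation}\label{eq:H}
H(\eta)-\Gamma=U_1(a-l-1)+U_2(b-2l+1)-\e(|\eta|-N).
\end{equation}
For a jump $\eta\to\eta'$ from $x$ to $y$, and $u\in\{x,y\}$, let $d_1(u)$ and
$d_2(u)$ be the numbers of horizontal and vertical bonds that a particle at $u$
forms with $\eta\setminus\{x\}$. Then
\[
a(\eta')-a(\eta)=d_1(x)-d_1(y),\qquad b(\eta')-b(\eta)=d_2(x)-d_2(y).
\]
In a row-convex polyomino, a {\it swap} is a vertical jump that interchanges the
right ends, or the left ends, of two adjacent rows, these ends differing by one.

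\subsection{Main propositions}

Let $n_c(\eta)$ be the number of particles in column $c$ of $\Lambda_0$. Define the
{\it excess} and the set $\cB$ by
\[
\ex(\eta)=\sum_c\max\{n_c(\eta)-(l-1),0\},\qquad
\cB=\{\eta:\ |\eta|\ge N-1,\ \ex(\eta)\ge2\}.
\]
Clearly $\square\notin\cB$ and $\blacksquare\in\cB$. Positive excess implies
$a\ge l$.

\begin{proposition}[Entrance in $\cB$]\label{pr:entrance}
Suppose that a jump leads from an admissible $\eta\notin\cB$ into $\cB$. Then
$|\eta|=N$, $H(\eta)=\Gamma$ and $a(\eta)=l+1$. Moreover, $\eta$ is a
column-convex polyomino with one column of length $l$ and $2l-2$ columns of
length $l-1$.
\end{proposition}

\begin{definition}\label{de:conf}
Let $(W,n)$ be $(2l-2,N-1)$ or $(2l-1,N)$, and let $R=[1,W]\times[1,l]$ be a
rectangle in $\Lambda_0$ with core $K$. An admissible $\eta\in\cB$ with $n$
particles, no free particle and circumscribed rectangle $R$ is
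{\it confined in $R$} if it is of one of the following types.
\begin{itemize}
\item[(A)] $\eta\supseteq K$.
\item[(B)] $\eta$ is obtained by zero or more swaps from a row-convex polyomino
that has rectangle $R$ and contains $K$.
\item[(C)] Up to reflections, $\eta$ is obtained from a framed $\sigma$ with
rectangle $R$, $t_{l-2}=W$ and $t_{l-1}=W-1$ by transferring one particle
$(c,l-1)$, where $t_l<c<W$, to $(W,l-1)$.
\end{itemize}
\end{definition}

Types (B) and (C) allow for vacancies travelling along the sides of the core.

\begin{proposition}[Rigidity]\label{pr:rigid}
A convex confined configuration is framed. If $\eta$ is confined in $R$ and a
jump leads to an admissible $\eta'\in\cB$, then either $\eta'$ is confined in
$R$, or $\eta'$ consists of a free particle and a framed $\zeta\subseteq R$ of
size $(W-1)\times l$.
\end{proposition}

\begin{proposition}[Protocritical droplets]\label{pr:proto}
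\leavevmode
\begin{itemize}
\item[\rm(i)] $\cD$ is the set of framed polyominoes of size $(2l-2)\times l$ with
$N-1$ particles.
\item[\rm(ii)] Suppose that an admissible path with $N-1$ particles throughout
starts in $\cB$ with a particle in the ring, and ends at $\zeta$ with
$H(\zeta)\le\Gamma-\Delta$. Then $\zeta\in\cD$.
\end{itemize}
\end{proposition}

We prove these propositions in Section \ref{s:props}, after three elementary
lemmas.

\subsection{Useful lemmas}

\begin{lemma}\label{le:jump}
\leavevmode
\begin{itemize}
\item[\rm(i)] No jump from a row-convex polyomino lowers $a$. A jump that
preserves $a$ is a swap or moves a particle that is alone in its row. Likewise,
no jump from a column-convex polyomino lowers $b$.
\item[\rm(ii)] No jump from a convex polyomino with at least two particles lowers
$H$. A jump that preserves $H$ moves a particle that is alone in its row or
column, and the result is a convex polyomino.
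\item[\rm(iii)] If $a(\eta)=l$ and $\ex(\eta)\ge1$, then no jump raises the excess
or lowers the number of occupied columns of $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By row-convexity $d_1(y)\le1$, and $d_1(y)=0$ for a horizontal jump. If
$d_1(y)=0$ the claims are clear. Otherwise, say, $y=(t_j+1,j)$ and $x=(t_j+1,i)$
with $|i-j|=1$. Adjacent rows of a polyomino overlap, so $(t_j,i)$ is occupied.
Hence $d_1(x)\ge1$, with equality exactly when $t_i=t_j+1$, that is, for a swap.

(ii) By (i), neither $a$ nor $b$ decreases. Suppose that both are preserved and
that the jump is, say, horizontal. Then $x$ is alone in its row and
$1\le d_2(x)=d_2(y)\le1$. So a particle with one bond moves from the end of a
column to the end of the next, and we still have a convex polyomino.

(iii) Some column of $\Lambda_0$ has $l$ particles, so it meets every horizontal
run. In particular the ring is empty, and vertical jumps satisfy the claim. A
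horizontal jump moves the end of a run away from that column. Every run meeting
the target column also meets the source column, and the run of the jumping
particle meets only the latter. So the target column has strictly fewer
particles than the source column, which gives both claims.
\end{proof}

\begin{lemma}\label{le:iso}
Let $a(\zeta)\ge l$ and $H(\zeta)\le\Gamma-\Delta$. If $|\zeta|=N-2$, then $\zeta$
is a full $(2l-3)\times l$ rectangle. If $|\zeta|=N-1$, then $\zeta$ is a convex
polyomino of size $(2l-2)\times l$.
\end{lemma}

\begin{proof}
By \eqref{eq:H}, $U_1(a-l)+U_2(b-2l+2)\le-\e(N-1-|\zeta|)\le0$. If $a=l+k$ with
$k\ge1$, then $U_1>2U_2$ gives $b\le 2l-3-2k$. Then $ab<l(2l-3)\le|\zeta|$,
contrary to \eqref{eq:runs}. So $a=l$, and the same inequality together with
$|\zeta|\le lb$ gives $b=2l-3$ in the first case and $b=2l-2$ in the second.
Since $|\zeta|>l(b-1)$, some horizontal run meets all $b$ vertical runs. Since
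$|\zeta|>(l-1)b$, some vertical run meets all $l$ horizontal runs. Thus $\zeta$
is convex of size $b\times l$. In the first case it has $bl$ particles.
\end{proof}

If a convex $\eta$ is not a rectangle, two adjacent rows end at different places
on one side. Extending by one site the row that ends first gives a convex
polyomino of the same size and of energy $H(\eta)-\e$. We call such a site
{\it good}.

\begin{lemma}\label{le:paths}
\leavevmode
\begin{itemize}
\item[\rm(i)] Every full $(2l-1)\times(l-1)$ rectangle and every element of $\cD$
is joined to $\square$ below $\Gamma$.
\item[\rm(ii)] Every convex polyomino of size $(2l-2)\times l$ with $N$ particles
is joined to $\blacksquare$ below $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\eta$ is convex, a new particle can be brought from the ring to any empty
site along the row of that site, at height $H(\eta)+\Delta$. Using good sites, we
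can thus fill the rectangle of $\eta$ at height at most $H(\eta)+\Delta$. So a
full $w\times h$ rectangle can
\begin{itemize}
\item gain a column, at height at most $E(w,h)+U_1+2U_2-2\e$;
\item gain a row, at height at most $E(w,h)+2\Delta$;
\item be rolled and filled to a $(w-1)\times(h+1)$ rectangle, at height
$E(w,h)+2U_1-\e$, if $w\ge h+2$.
\end{itemize}
The first bound is smaller than the third, and
\begin{equation}\label{eq:two}
\Gamma=E(2l-1,l-1)+2U_1-\e=E(2l-3,l)+U_1+2U_2-2\e .
\end{equation}

(i) Grow one particle to a $(2l-2)\times1$ rectangle. Alternately roll and add a
column until the size is $(2l-2)\times(l-1)$. One more column gives size
$(2l-1)\times(l-1)$, while one more roll gives size $(2l-3)\times l$. Each
operation starts from $w\le2l-2$ and $h\le l-1$, where
\[
E(w,h)\le E(w,l-1)<E(2l-1,l-1),
\]
because $U_1>2U_2>(2l-2)\e$. So the path is below $\Gamma$. The droplet uses at
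most one column outside the final rectangle, on a side of our choice, so every
position in $\Lambda_0$ can be obtained. From the $(2l-3)\times l$ rectangles we
reach $\cQ$, and then $\cD$, at height $\Gamma-\Delta+U_1<\Gamma$.

(ii) The energy is $\Gamma-U_1-U_2$, so the rectangle is filled at height
$\Gamma-\e$. Since $E(w,l)$ decreases linearly in $w$, \eqref{eq:two} shows that
we can add columns below $\Gamma$ up to width $L-1$. For large $L$ we have
$E(L-1,h)\le E(L-1,l)<\Gamma-2\Delta$ for all $h\ge l$, and we finish by adding
rows.
\end{proof}

\subsection{Proof of the propositions}\label{s:props}

\begin{proof}[Proof of Proposition \ref{pr:entrance}]
A jump raises the excess by at most one, so $\ex(\eta)=1$ and $|\eta|\ge N-1$.
Lemma \ref{le:jump}(iii) gives $a\ge l+1$. One column of $\Lambda_0$ has $l$
particles, the others have at most $l-1$, and each particle in the ring is a run
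by itself. Hence $|\eta|\le(l-1)b+1$, that is,
\[
|\eta|-N\le(l-1)(b-2l+1).
\]
The left side is at least $-1$, so $b\ge2l-1$. By \eqref{eq:H},
\[
0\ge H(\eta)-\Gamma\ge U_1(a-l-1)+\big(U_2-(l-1)\e\big)(b-2l+1)\ge0 .
\]
Therefore $a=l+1$, $b=2l-1$ and $|\eta|=N=(l-1)b+1$. The last equality forces the
ring to be empty and the occupied columns to be single runs of the stated
lengths. The component of the longest column has at least $l$ horizontal runs,
and any other component would have at least $l-1$. So $\eta$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rigid}]
A confined $\eta$ meets all $W$ columns of $R$. At least two of them are full,
because $\ex(\eta)\ge2$. In particular no particle is alone in its row. Both
$\eta$ and $\eta'$ have $b\ge W-1$, and \eqref{eq:H} gives
$U_1(a-l-1)<U_2(W+1-b)\le 2U_2$ for both. So both satisfy
\begin{equation}\label{eq:budget}
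a\le l+1,\qquad\text{and}\qquad b\le W\ \text{ if }a=l+1 .
\end{equation}
Next we show that in type (B)
\begin{equation}\label{eq:P}
\text{each vacancy in $K$ lies in column $2$ or $W-1$, between two particles of
that column.}
\end{equation}
Before the swaps, only $t_1$ and $t_l$ can be less than $W-1$, and some $t_i$
equals $W$. A value less than $W-1$ never passes a value $W$, so two such values
never become neighbors. If one of them reaches an inner row, it therefore equals
$W-2$ and both adjacent rows reach column $W-1$. Left ends behave in the same
way. This proves \eqref{eq:P}. Every row-convex confined configuration is of
type (B), so the first assertion follows.

Let the jump go from $x$ to $y$. We use reflections freely.

\medskip\noindent
{\bf Step 1: the conclusion holds if $K\subseteq\eta'$.} Suppose that $\eta'$ has
no free particle. Then $y\in R$, since a particle leaving $R$ becomes free. No
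outer column has been emptied, since a particle that is alone in an outer column
and jumps inwards was free. A full column survives. So $\eta'$ is of type (A).

Suppose instead that $\eta'$ has a free particle $z$, and take $z=y$ if
$y\notin R$. Then $\zeta=\eta'\setminus\{z\}$ lies in $R$ and contains $K$ and a
full column. By Lemma \ref{le:iso} it is convex of size $(W-1)\times l$. The core
of its rectangle lies in $K$, so it is framed.

\medskip\noindent
{\bf Step 2: $\eta$ is of type (B).} A swap preserves this type. Any other jump
raises $a$ by Lemma \ref{le:jump}(i), so that $b(\eta')\le W$.

Let the jump be horizontal, from $x=(t_i,i)$ to the right. All rows cross a full
column, so $d_2(y)\le d_2(x)$ and $W\le b(\eta)\le b(\eta')\le W$. Hence $\eta$ is
convex, thus framed, and $d_2(x)=d_2(y)\le1$. If $x\notin K$, Step 1 applies. If
$x\in K$, then $x$ is an end of column $W-1$, say $x=(W-1,l-1)$ with $t_l<W-1$.
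Now $d_2(y)=1$ gives $t_{l-2}=W$, and $\eta'$ is of type (C).

Let the jump be vertical, from $x=(c,j)$ to $y=(c,j+1)$. Each of the $W$ columns
of $\eta'$ is a single run. If $x$ is alone in its column, then $\eta$ is convex,
thus framed, and $x\notin K$; Step 1 applies. Otherwise $(c,j+2)\in\eta$ and
$(c,j-1)\notin\eta$. Say $t_{j+1}<c$, so that the full columns lie to the left of
$c$. Rows $j$ and $j+2$ meet column $c-1$, hence so does row $j+1$. Thus
$d_1(y)=1$, which forces $d_1(x)=2$ and $z=(c+1,j)\in\eta$. Rows $j\pm1$ of $\eta$
miss column $c$, hence also column $c+1$. So $z$ is alone in its column and is
free in $\eta'$. By \eqref{eq:P}, $c+1=W$ and $\eta'$ contains
$[2,W-2]\times[2,l-1]$. By Lemma \ref{le:iso}, $\eta'\setminus\{z\}$ is framed of
size $(W-1)\times l$.

\medskip
In the two remaining cases $\eta$ has $(a,b)=(l+1,W)$, so its columns are
intervals. By \eqref{eq:budget}, {\it the jump cannot raise $a$, and it can raise
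$b$ only if it lowers $a$.}

\medskip\noindent
{\bf Step 3: $\eta$ is of type (A) and not row-convex.} Suppose that $x\in K$. A
horizontal jump would raise $a$. A vertical jump, say from $(c,l-1)$ to $(c,l)$,
raises $b$, so it needs $d_1(x)=1$ and $d_1(y)=2$. Then, say, $c=W-1$, the site
$(W,l-1)$ is empty and $(W,l)$ is a free particle of $\eta$, which is excluded.
So $x\notin K$ and Step 1 applies.

\medskip\noindent
{\bf Step 4: $\eta$ is of type (C).} Let $g=(c,l-1)$ be the vacancy. The only
particle that can lack a horizontal bond is $(W,l-1)$, when $c=W-1$. Its jumps
up and to the right raise $b$ and preserve $a$, so they are excluded, and its
jump to $g$ restores $\sigma$. For every other particle $d_1(x)\ge1$. Moreover,
$d_1(y)=2$ only for the jump from $(c,l-2)$ to $g$, where $d_1(x)=2$. So the jump
does not lower $a$. It therefore preserves $a$ and does not raise $b$.

If it is horizontal, then $y=g$. The jump from $(t_l,l-1)$ would raise $b$, so
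the vacancy stays to the right of column $t_l$. If it is vertical, then $x$ is
alone in its column, which is column $1$, and it stays attached to column $2$. In
both cases $\eta'$ is of type (C).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:proto}]
Let $W=2l-2$ and let $\cF$ be the set of framed polyominoes in (i). They have
energy $\Gamma-\Delta$ and $l-1$ vacancies. Those with a one-particle column form
$\cQ$.

First, $\cF\subseteq\cD$. We apply translations, which preserve $\cF$ and cost at
most $U_1$, and stop as soon as we are in $\cQ$. Outside $\cQ$ the vacancies are
not all in column $W$, so an outer row, say the top one, misses one of the
columns $1,\dots,W-1$. Translate it to the right until $t_l\ge W-1$; now
$s_l\ge2$. Translate column $W$ up until it reaches row $l$. If $s_l=2$,
translate column $1$ up until it reaches row $l-1$. The top row can now be
translated to the left, which takes one particle from column $W$. Repeating
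this, we reach $\cQ$.

Next we show that $\zeta\in\cF$ in the situation of (ii). The path stays in $\cB$,
by Proposition \ref{pr:entrance} applied to the reversed jumps. By
Lemma \ref{le:iso}, $\zeta$ is convex with a rectangle $R$ of size $W\times l$.
The last configuration of the path not contained in $R$ is $\zeta'\cup\{z\}$,
where $\zeta'\subseteq R$ and $z$ is about to jump into $R$. Thus $z$ is free.
Since $|\zeta'|=N-2>(l-1)W$, we have $a(\zeta')\ge l$, and Lemma \ref{le:iso}
shows that $\zeta'$ is a full $(W-1)\times l$ rectangle. The next configuration
is therefore in $\cQ$ and is confined in $R$. From then on the second alternative
of Proposition \ref{pr:rigid} cannot occur, because $R$ has no room for a full
$(W-1)\times l$ rectangle and a free particle. So $\zeta$ is confined and convex,
hence framed.

Finally, every element of $\cD$ is the end of a path as in (ii), starting from a
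$(2l-3)\times l$ rectangle with a particle in the ring. Hence $\cD=\cF$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{th:gate}}\label{s:gate}

Let $\zeta\cup\{z\}\in\cC$. Go from $\square$ to $\zeta$ by
Lemma \ref{le:paths}(i). Bring a new particle to $z$, take it back to the ring,
and bring it to a good site of $\zeta$, which is convex by
Proposition \ref{pr:proto}(i). Continue to $\blacksquare$ by
Lemma \ref{le:paths}(ii). Thus every element of $\cC$ lies on an admissible path
from $\square$ to $\blacksquare$. Since $H=\Gamma$ on $\cC$, it remains to show
that every such path meets $\cC$. Let $\eta\to\eta'$ be its last entrance in
$\cB$. This move is a creation or a jump.

\medskip\noindent
{\bf Case I: a creation.} The excess is unchanged, so $|\eta'|=N-1$. The path
stays in $\cB$, so it keeps $N-1$ particles until the next creation. That
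creation starts from some $\zeta$ with $H(\zeta)\le\Gamma-\Delta$. By
Proposition \ref{pr:proto}(ii) we have $\zeta\in\cD$, so the creation leads to
$\cC$.

\medskip\noindent
{\bf Case II: a jump.} Then $\eta$ is as in Proposition \ref{pr:entrance}, and it
occupies $l$ or $l+1$ rows. With $l+1$ rows it would be convex of energy
$\Gamma$. By Lemma \ref{le:jump}(ii) so would all later configurations, contrary
to $H(\blacksquare)<\Gamma$. Hence its rectangle $R$ has size $(2l-1)\times l$.
Its columns are intervals of length at least $l-1$, so rows $2,\dots,l-1$ are
full. The jump raises the excess, so it takes place within the top or the bottom
row of $R$. Thus $\eta'$ is confined in $R$, of type (A).

A configuration confined in $R$ has an empty ring and energy at least
$\Gamma-U_1>\Gamma-\Delta$, so the path can leave it only by a jump. Since
$\blacksquare$ is not confined, the second alternative of
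Proposition \ref{pr:rigid} eventually occurs. By Proposition \ref{pr:proto}(i),
the path is then in $\cC$. \qed

\begin{remark}\label{re:integer}
If $U_2/\e$ is an integer, the convention of \cite{BN22} gives $U_2=(l-1)\e$, and
$E(w,l-1)$ does not depend on $w$. The operations in Lemma \ref{le:paths} then
grow a $2l\times(l-1)$ rectangle, roll it, and reach $\blacksquare$, all at height
at most $\Gamma$. This path has $a\le l$ whenever it has $N$ particles, so it
avoids $\cC$. The last condition in \eqref{eq:regime} is therefore necessary.
\end{remark}

\subsection{Proof of Theorem \ref{th:min}}\label{s:min}

In each part we construct an optimal path $\omega$ and let $S$ be its set of
saddles. An {\it $S$-path} is an optimal path whose saddles all lie in $S$.
{\it If every $S$-path visits $\xi\in S$, then $\xi\in\cG$.} Indeed,
$(\cS\setminus S)\cup\{\xi\}$ is then a gate, and a minimal gate inside it must
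meet $\omega$, so it contains $\xi$. This is one direction of
\cite[Theorem 5.1]{MNOS}.

Section \ref{s:gate} shows that every optimal path
\begin{itemize}
\item[(I)] visits an element of $\cC$ whose free particle is in the ring, or
\item[(II)] contains a {\it stretch} that starts at a saddle of excess $1$, with a
rectangle $R$ of size $(2l-1)\times l$, and is then confined in $R$ until it ends
in $\cC$.
\end{itemize}
In a stretch, every configuration with $a=l+1$ is a saddle, and a horizontal jump
from a configuration with $a=l$ raises $a$. So for a horizontal jump
$\eta\to\eta'$ in the stretch of an $S$-path,
\begin{equation}\label{eq:star}
\text{either $\eta'\in S$, or $\eta\in S$ and the jump merges two horizontal
runs.}
\end{equation}

\medskip\noindent
{\bf Proof of (a).} Reach the $(2l-1)\times(l-1)$ rectangle below $\Gamma$. Attach
a particle at $(2l-2,l)$ and translate the right column up. Translate the top
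row, which has two particles, to the left until it is $[2,3]$. The saddles met
are $\xi_{2l-3},\dots,\xi_2$. Then alternately translate the left column up and
the top row to the right, as in a roll, until the left column is used up. Each
saddle of this second part has at least two full columns among columns $2,3,4$.
Finish by Lemma \ref{le:paths}(ii).

No element of $S$ has a particle in the ring, only $\xi_{2l-3}$ has excess $1$,
and only the last saddle is in $\cC$. So every $S$-path contains a stretch from
$\xi_{2l-3}$ to the last saddle. Let $4\le p\le2l-4$, and let $\eta\to\eta'$ be
the first jump of the stretch that fills a column of index at most $p$. It is
horizontal.

If $\eta'\notin S$, then by \eqref{eq:star} $\eta=\xi_r$ with $r>p$, and the jump
enters column $r+1$, a contradiction. So $\eta'\in S$. It has exactly one full
column of index at most $p$, so it is $\xi_p$ or $\xi_{p-1}$. In the latter case
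the particle came from column $p-2$ or $p$, which was then already full in
$\eta$. Hence $\eta'=\xi_p$.

\medskip\noindent
{\bf Proof of (b).} Let $\omega$ be the roll, completed at both ends by
Lemma \ref{le:paths}. It is optimal by \eqref{eq:roll} and \eqref{eq:two}. As in
(a), every $S$-path contains a stretch from the first saddle of the roll to the
last. Let $M$ be the sum of the horizontal coordinates of the particles. All
horizontal jumps of the roll go to the left, and each $\xi\in S$ is the first
configuration of the roll with its value of $M$. If $\xi$ is not the first
saddle, the stretch contains a jump $\eta\to\eta'$ to the left with
$M(\eta')=M(\xi)$. By \eqref{eq:star}, either $\eta'\in S$, or $\eta\in S$ and the
jump enters its gap from the right, as in the roll. In both cases $\eta'=\xi$.

\medskip\noindent
{\bf Proof of (c).} Let $R^+\subseteq\Lambda_0$ be $R$ enlarged by one unit on
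each side. Suppose first that $z\notin R$. Since $z$ is not a corner of $\Lambda$,
it lies on a lattice path $z_m,\dots,z_0$ such that $z_j$ is at lattice distance
$j$ from $R^+$ and only $z_m$ is in the ring. Put $\eta_j=\zeta\cup\{z_j\}$. Let
$\omega$ reach $\zeta$ below $\Gamma$, follow $\eta_m,\dots,\eta_0$, carry the
particle along $R^+\setminus R$ and into a good site, and finish below $\Gamma$.

Let $j\ge1$. In $\eta_j$, no jump of a particle of $\zeta$ lowers the energy.
Inside $R$ this is Lemma \ref{le:jump}(ii), and a particle leaving $R$ loses a
horizontal bond and gains at most one bond. Such a jump does not lead to $S$
either. A jump of $z_j$ to a site other than $z_{j\pm1}$ keeps the energy $\Gamma$
and leaves $S$. So an $S$-path can go from $\eta_j$ only to $\eta_{j\pm1}$, where
$\eta_{m+1}=\zeta$.

No element of $S$ has excess $1$, so every $S$-path visits $\eta_m$ by (I). After
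its last visit it cannot go to $\zeta$, for then Lemma \ref{le:paths}(i) would
give an $S$-path avoiding $\eta_m$. Hence it visits all of $\eta_m,\dots,\eta_0$,
and in particular $\zeta\cup\{z\}$.

If $z\in R$, then $z$ is a corner of $R$, since $\zeta$ is framed. Take for $z_0$
its horizontal neighbor outside $R$, and let $\omega$ continue from $z_0$ through
$z$, along that row, to the good site at the end of the bar. The saddles are the
$\eta_j$ and $\zeta\cup\{z\}$. The site $z_0$ is at distance at least $3$ from
$\zeta$, so the argument above applies also to $j=0$, and forces a visit to
$\zeta\cup\{z\}$.

\medskip\noindent
{\bf Proof of (d).} We may assume $k\ge2$. Take $\omega$ as in (c) with $z_0=z$,
but perform the translation when the particle arrives at $z$. As in (c), an
$S$-path is at $\eta_0$ just after its last visit to $\{\eta_1,\dots,\eta_m\}$.
Every later saddle is $\zeta_i\cup\{z\}$ with $0<i<k$, or $\zeta_k\cup\{z'\}$ with
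$z'\notin R$. Let $\mu(\eta)$ be the sum over $\eta\cap R$ of the coordinate in
the direction of the translation, minus the same sum for $\zeta$. Thus
$\mu(\zeta_i)=i$.

Let $\cZ$ be the set of configurations joined to $\eta_0$ below $\Gamma$. If the
bar is horizontal, then $H(\eta_0)=\Gamma-U_1$, and by
Lemma \ref{le:jump}(i),(iii) only swaps occur in $\cZ$. If it is vertical, then
$H(\eta_0)=\Gamma-U_2$ and $\zeta\notin\cQ$, and by Lemma \ref{le:jump}(i),(ii)
only the extra particle moves, along its side of $R$. In both cases $\mu=0$ and
$|\eta\cap R|=N-1$ on $\cZ$.

From $\zeta_i\cup\{z\}$, $0<i<k$, the energy can be lowered only by undoing or
completing the translation. Indeed, let the bar be the top row; the other cases
are the same, with rows and columns interchanged if necessary. By
Lemma \ref{le:jump}(i), $b$ cannot decrease, so we need $d_1(y)>d_1(x)$. If
$d_1(y)=2$, then $x$ lies under the gap and $d_1(x)=2$. So $d_1(x)=0$, and $x$ is a
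one-particle piece of the bar that jumps into the gap.

A jump that preserves $|\eta\cap R|$ changes $\mu$ by at most one. So the
$S$-path can leave $\cZ$ only for $\zeta_1\cup\{z\}$, and it can leave
$\zeta_i\cup\{z\}$ only for $\zeta_{i\pm1}\cup\{z\}$. To reach $\blacksquare$ it
must visit all these configurations. \qed

\begin{remark}
The corners of $\Lambda$ must be excluded in (c). Let $\xi=\zeta\cup\{z\}$, with
$\zeta\in\cD\setminus\cQ$ and $z$ such a corner. By Lemma \ref{le:jump}(ii), an
optimal path goes from $\xi$ to $\zeta$, or to $\zeta\cup\{z'\}$ with $z'$ in the
ring. Both are reached from $\square$ without passing through any other saddle.
So $\xi$ can be deleted from any gate, and $\xi\notin\cG$. Thus neither of $\cG$
and \eqref{eq:claimed} contains the other.
\end{remark}

\end{document}
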